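\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{tikz}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{subproof}{\begin{proof}}{\end{proof}}
\setlist[enumerate,1]{label=(\alph*),ref=(\alph*)}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FU}{\mathfrak U}
\newcommand{\FV}{\mathfrak V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\UT}{\operatorname{UT}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\begin{center}
\Large\textbf{Laws and forbidden sublattices for subgroup lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
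\end{center}

\medskip\noindent
\textbf{Abstract:}
We determine the product varieties of groups whose subgroup lattices satisfy a non-trivial law or omit a finite lattice. In particular, such a law exists for metabelian groups, whereas every finite lattice embeds into the subgroup lattice of a finite group of derived length at most $3$.

\section*{Introduction}

The subgroup lattice of an abelian group satisfies Dedekind's modular law, and so it never contains the pentagon $L_5$. Given a lattice $L$, a group is called $L$-free when $L$ does not embed into its subgroup lattice.

Much work has gone into describing the finite $L$-free groups for the non-modular sublattices $L$ of $L_{10}$, the subgroup lattice of the dihedral group of order $8$. Iwasawa \cite{Iw} treated $L_5$ in 1941 and Schmidt \cite{S03} treated $L_6$ and $L_7$. Then came $L_8$ and $M_8$ (Andreeva, Schmidt and Toborg \cite{AST}), $M_9$ (P\"olzing and Waldecker \cite{PW}) and $L_9$ (Toborg, Waldecker and Tietze \cite{TWT}). All these groups are soluble and have modular Sylow subgroups, see \cite{S07}.

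Behind these classifications lies a general question: which classes of groups omit some lattice, and which satisfy some law? Whitman \cite{Wh} showed in 1946 that every lattice embeds into a subgroup lattice. In 1980 Pudl\'ak and T\r{u}ma \cite{PT} proved that a finite group suffices for a finite lattice, and Repnitskii \cite{Re} later extended Whitman's theorem to groups of large odd exponent. These results do not cover soluble groups of bounded derived length. We know of no earlier answer for them, even for groups of nilpotency class $2$.

In this paper we locate the point at which laws cease to exist. For every $n$ we give an explicit non-trivial law that holds in the subgroup lattice of every group $G$ with $\gamma_{n+1}(G)$ abelian (Theorem \ref{thm:law}). On the other hand, every finite lattice embeds into the subgroup lattice of a finite group of each of the following kinds, where the primes $p,q,r$ can be prescribed:
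\begin{itemize}
\item an extension of a $p$-group of class $2$ by an elementary abelian $q$-group (Theorem \ref{thm:class2}),
\item a group with a normal series whose three factors are elementary abelian $p$-, $r$- and $q$-groups (Theorem \ref{thm:three}).
\end{itemize}
Thus \emph{the groups of derived length at most $d$ have a non-trivial subgroup lattice law if and only if $d\le 2$}. Moreover, no finite lattice is omitted by all finite groups with elementary abelian Sylow subgroups, or by all direct powers of one particular supersoluble group of order $108$. Our proofs do not use \cite{PT}.

Our strategy for the law is to apply Dedekind's argument twice to each lower central factor. For the embeddings we start with subgroups of an abelian group that have the correct joins, and we correct their intersections by conjugating complements, a device that is used for small lattices in \cite{TWT}. To generate the conjugating elements, we place generators at well separated positions of a wreath product. This idea goes back to B.~H.~Neumann and H.~Neumann \cite{NN}.

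The outcome is a complete answer for all varieties that are products of two non-trivial varieties. We do not decide every indecomposable variety; the centre-by-metabelian groups, for instance, are left open.

\begin{mainthm}
For non-trivial varieties $\FU$ and $\FV$ of groups, the following are equivalent:
\begin{enumerate}
\item Some non-trivial law holds in the subgroup lattice of every group in $\FU\FV$.
\item There is a finite lattice $L$ such that every group in $\FU\FV$ is $L$-free.
\item $\FU$ is abelian and $\FV$ is nilpotent.
\end{enumerate}
If $\FU$ and $\FV$ are soluble and (c) fails, then every finite lattice embeds into the subgroup lattice of a finite group in $\FU\FV$.
\end{mainthm}

\section{Notation and preliminary results}

Groups may be infinite unless we say otherwise, and $p,q,r$ are primes that need not be distinct. We write $L(G)$ for the \textbf{subgroup lattice} of $G$ and $X\vee Y$ for $\langle X,Y\rangle$. The subgroup generated by the $H$-conjugates of $X$ is $X^H$, and $G=\gamma_1(G)\ge\gamma_2(G)\ge\cdots$ is the lower central series.

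An \textbf{embedding} of lattices is an injective map that preserves joins and meets. The subgroup lattice of a section of $G$ embeds into $L(G)$. A \textbf{law} is an inequality $s\le t$ between lattice terms, and it is \textbf{non-trivial} if it fails in some lattice.

For \textbf{varieties} of groups we refer to \cite{HN}. A variety is closed under subgroups, quotients and cartesian products, and a non-trivial variety contains a cyclic group $C_p$ for some $p$. We call a variety abelian, nilpotent or soluble if all its members are. In the last two cases the class or the derived length is bounded. The \textbf{product} $\FU\FV$ consists of the groups that have a normal subgroup in $\FU$ with quotient in $\FV$.

The three lemmas of this section are of a standard kind (for the second one compare \cite{Gr}). We prove them in the form that we need.

\begin{lemma}\label{lem:finite}
Every non-trivial law fails in some finite lattice.
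\end{lemma}

\begin{proof}
Suppose that the law fails in a lattice $M$, and let $S$ be the finite set of values of its subterms. The element $\bigwedge S$ and the joins of the non-empty subsets of $S$ form a finite lattice $M_0$ with the same joins as $M$. If the meet in $M$ of two elements of $M_0$ lies in $M_0$, then it is their meet in $M_0$. Hence all subterms keep their values in $M_0$.
\end{proof}

\begin{lemma}\label{lem:nonnil}
Let $\FV$ be a soluble variety that is not nilpotent. Then there are primes $p,q$ such that $\FV$ contains every extension of a finite elementary abelian $p$-group by a finite elementary abelian $q$-group.
\end{lemma}

\begin{proof}
By the Kaloujnine--Krasner theorem such an extension embeds into a direct power of some $C_p\wr C_q^n$, so it suffices to find these wreath products in $\FV$. Hall \cite{Ha} proved that a group $G$ is nilpotent if $G'$ and $G/G''$ are. By induction on the derived length, $\FV$ therefore contains a non-nilpotent metabelian group, and we may suppose that all groups in $\FV$ are metabelian.

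Let $F$ be the free group of $\FV$ on $u,v,x_1,x_2,\dots$ and let $X:=\langle x_1,x_2,\dots\rangle$. The ring $R:=\Z[x_1^{\pm1},x_2^{\pm1},\dots]$ acts on $F'$. Let $M\cong R/\fa$ be the submodule generated by $[u,v]$. The ideal $\fa$ is invariant under substituting monomials for the variables. We set $y_i:=x_i-1$ and $z_m:=y_1\cdots y_m$. Since $[u,v,x_1,\dots,x_m]\ne1$, no $z_m$ lies in $\fa$.

The retraction of $F$ that kills $u$ shows that $M\cap X=1$. Hence, if $\fa$ lies in the kernel of the natural surjection $R\to\F_p[C_q^n]$, then $C_p\wr C_q^n$ is a quotient of $MX\in\FV$. We find $p$ and $q$ for which this happens for all $n$.

\textbf{Case 1:} $y_1$ is not nilpotent modulo $\fa$.

In a finitely generated commutative ring, the maximal ideals have finite index and intersect in the nilradical. So there is a homomorphism from $\Z[x_1^{\pm1}]$ to a finite field, of characteristic $p$ say, that kills $\fa\cap\Z[x_1^{\pm1}]$ and maps $x_1$ to some $\zeta\neq1$. By substitution, every homomorphism on $R$ that maps all $x_i$ to powers of $\zeta$ kills $\fa$. Let $q$ be a prime dividing the order of $\zeta$. Then $q\ne p$, the characters $C_q^n\to\langle\zeta\rangle$ separate the elements of $\F_p[C_q^n]$, and we are done.

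\textbf{Case 2:} $y_1$, and hence every $y_i$, is nilpotent modulo $\fa$.

Let $J$ be the set of integers $e$ such that $z_m(e+g)\in\fa$ for some $m\ge0$ and some $g\in\Z[y_1,y_2,\dots]$ without constant term. This is an ideal of $\Z$. As $1+g$ is a unit modulo $\fa$, we have $1\notin J$, and so $J\subseteq p\Z$ for some $p$.

Let $f\in\fa\cap\Z[y_1,y_2,\dots]$. For $i=1,\dots,m$ in turn, we subtract from the current polynomial the result of setting $y_i=0$. This leaves the terms of $f$ that are divisible by $z_m$, and we stay inside $\fa$. Thus the coefficient of $z_m$ in $f$ lies in $J$.

Assume that $f$ has a term $e\prod y_i^{e_i}$ with $p\nmid e$ and all $e_i<p$, and choose one of least degree $m$. We substitute for each $x_i$ a product of $e_i$ variables, using each of $x_1,\dots,x_m$ exactly once. A monomial $\prod y_i^{d_i}$ contributes to the new coefficient of $z_m$ only if $d_i\le e_i$ for all $i$. So this coefficient is congruent to $e\prod e_i!$ modulo $p$, contrary to $J\subseteq p\Z$. Hence $\fa\subseteq(p,y_1^p,y_2^p,\dots)$, and we can take $q=p$.
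\end{proof}

\begin{definition}\label{def:heis}
Let $T,B,I$ be non-zero finite $\F_p$-spaces and let $(t,f)\mapsto tf$ be a bilinear map $T\times B\to I$ whose image spans $I$. Its \textbf{Heisenberg group} is the set $I\times B\times T$ with the multiplication
\[(z,f,t)(z',f',t')=(z+z'+tf',\ f+f',\ t+t').\]
\end{definition}

Here $I$ is central, the quotient by $I$ is $B\oplus T$, and the commutator of the two elements above is $(tf'-t'f,0,0)$. For $T=B=I=\F_p$ we obtain the unitriangular group $\UT_3(p)$.

\begin{lemma}\label{lem:heis}
\begin{enumerate}
\item Every Heisenberg group over $\F_p$ is a section of a finite direct power of $\UT_3(p)$.
\item Every non-abelian nilpotent variety contains $\UT_3(p)$ for some $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group in (a) is a quotient of the Heisenberg group $\tilde P$ of the map $T\times B\to T\otimes B$. We choose bases of $T$ and $B$. For each pair of basis vectors, taking coordinates gives a homomorphism $\tilde P\to\UT_3(p)$, and the kernels of these homomorphisms intersect trivially.

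Finitely generated nilpotent groups are residually finite. So the variety in (b) contains a non-abelian finite $p$-group for some $p$, and we choose one, $X$, of least order. Then $X=\langle x,y\rangle$ and $|X'|=p$, whence $x^p$ and $y^p$ are central. Let $\langle u\rangle$ be cyclic of order equal to the exponent of $X$. In $X\times\langle u\rangle\times\langle u\rangle$ we set $\tilde x:=(x,u,1)$ and $\tilde y:=(y,1,u)$. The central subgroup $Z:=\langle\tilde x^p,\tilde y^p\rangle$ meets the first factor trivially. Therefore $\langle\tilde x,\tilde y\rangle/Z$ has class exactly $2$ and is generated by two elements of order $p$. Such a group is isomorphic to $\UT_3(p)$.
\end{proof}

\section{Tree lattices and their laws}

\begin{definition}
Let $\ell\ge1$. A \textbf{node} is a word $x$ in the letters $0,1$ of length $|x|\le\ell$, and $\varepsilon$ is the empty word. A set of nodes is \textbf{closed} if it contains $x$ whenever it contains both $x0$ and $x1$. The closed sets form the \textbf{tree lattice} $\mathcal T_\ell$, in which meets are intersections.
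\end{definition}

The lattice $\mathcal T_1$ is the lattice $L_7$ of \cite{S03}:

\begin{center}
\begin{tikzpicture}[scale=0.8]
\coordinate[label=below:{$\varnothing$}] (E) at (0,0);
\coordinate[label=left:{$\{0\}$}] (S) at (-1.5,1);
\coordinate[label=right:{$\{\varepsilon\}$}] (D) at (0,1);
\coordinate[label=right:{$\{1\}$}] (U) at (1.5,1);
\coordinate[label=left:{$\{0,\varepsilon\}$}] (A) at (-1.5,2);
\coordinate[label=right:{$\{1,\varepsilon\}$}] (C) at (1.5,2);
\coordinate[label=above:{$\{0,1,\varepsilon\}$}] (F) at (0,3);
\foreach \x in {E,S,D,U,A,C,F} \fill (\x) circle (2.5pt);
\draw[thick] (E)--(S)--(A)--(F)--(C)--(U)--(E)--(D)--(A) (D)--(C);
\end{tikzpicture}
\end{center}

\begin{definition}\label{def:law}
We take a variable $y_x$ for every node $x$, and one further variable $w$.
\begin{enumerate}
\item We set $s_x:=y_x$ if $|x|=\ell$, and $s_x:=y_x\wedge(s_{x0}\vee s_{x1})$ otherwise.
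\item For $k<\ell$, the \textbf{pairs of level $k$} are $(s_{x0},\,s_x\vee s_{x1})$ and $(s_{x1},\,s_x\vee s_{x0})$, where $|x|=k$. We list them in a fixed order as $(a_1,b_1),\dots,(a_m,b_m)$.
\item We set $f_\ell(w):=w$. For $k<\ell$ we set $f_k(w):=w_m$, where $w_0:=w$ and
\[w_i:=f_{k+1}(w_{i-1}\vee a_i)\wedge f_{k+1}(w_{i-1}\vee b_i)\]
for the pairs $(a_i,b_i)$ of level $k$.
\item The law $\Lambda_\ell$ is $s_\varepsilon\le f_0(w)$.
\end{enumerate}
\end{definition}

In every lattice, downward induction on $k$ shows that $f_k$ is monotone and that $w=w_0\le w_1\le\dots\le w_m$. Consequently
\begin{equation}\label{eq:f}
w\le f_{k+1}(w\vee a_i)\wedge f_{k+1}(w\vee b_i)\le f_k(w)\quad\text{for all }i.
\end{equation}

\begin{lemma}\label{lem:fails}
The law $\Lambda_\ell$ fails in $\mathcal T_\ell$.
\end{lemma}

\begin{proof}
We substitute $\{x\}$ for $y_x$, so that $s_x=\{x\}$ for all $x$. We claim that $f_k(S)=S$ whenever $S$ is a closed set of nodes of length at most $k$. This is clear for $k=\ell$.

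Let $k<\ell$ and consider a pair of level $k$, say $(a,b)=(\{x0\},\{x,x1\})$. Then $S\vee a=S\cup\{x0\}$ and $S\vee b=(S\vee\{x\})\cup\{x1\}$, where all nodes in $S\vee\{x\}$ have length at most $k$. By induction $f_{k+1}$ fixes both sets, and their intersection is $S$. This proves the claim, and so $f_0(\varnothing)=\varnothing$ does not contain $s_\varepsilon=\{\varepsilon\}$.
\end{proof}

\section{The first implication}

In this section $n\ge0$ and $\ell:=2n+2$, and $G$ is a group such that $N:=\gamma_{n+1}(G)$ is abelian. We set $R_j:=\gamma_{n+1-j}(G)$ for $0\le j\le n$. Thus $R_0=N$, $R_n=G$ and $[G,R_j]=R_{j-1}$ for $j\geq1$.

We substitute arbitrary subgroups of $G$ for the variables $y_x$. Let $X_x$ be the value of $s_x$, and let $H_k:=\langle X_x\mid |x|=k\rangle$. Then $X_x\le X_{x0}\vee X_{x1}$ for $|x|<\ell$, and hence $H_0\le H_1\le\dots\le H_\ell$. For $Y\le H_k$ we define
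\[\Gamma_{j,k}(Y):=(Y\cap R_j)^{H_k}\quad(0\le j\le n),\qquad\Gamma_{n+1,k}(Y):=H_k.\]

\begin{lemma}\label{lem:exchange}
Let $1\le j\le n+1$, $k<\ell$ and $Y\le H_k$. Let $(A_1,B_1),\dots,(A_m,B_m)$ be the values of the pairs of level $k$, and set
\[D_i:=\Gamma_{j-1,k+1}(Y\vee A_i)\cap\Gamma_{j-1,k+1}(Y\vee B_i).\]
Then $\Gamma_{j,k}(Y)\subseteq YD_1\cdots D_m$.
\end{lemma}

\begin{proof}
For $X\le H_{k+1}$ let $J(X)$ be the normal closure in $H_{k+1}$ of $[X,Y\cap R_j]$ if $j\le n$, and of $X$ if $j=n+1$. In both cases
\[J(X\vee X')=J(X)J(X'),\qquad J(X)\le\Gamma_{j-1,k+1}(Y\vee X),\qquad\Gamma_{j,k}(Y)\subseteq YJ(H_k).\]
For $j\le n$, the second statement holds because $[X,Y\cap R_j]\le(Y\vee X)\cap R_{j-1}$, and the third because $(Y\cap R_j)^{H_k}=(Y\cap R_j)[H_k,Y\cap R_j]$.

Now let $|x|=k$ and $g\in J(X_x)$. Then $g=g_0g_1$ with $g_0\in J(X_{x0})$ and $g_1\in J(X_{x1})$. It follows that $g_0=gg_1^{-1}\in J(X_x\vee X_{x1})$ and $g_1=g_0^{-1}g\in J(X_x\vee X_{x0})$. So each of $g_0,g_1$ lies in some $J(A_i)\cap J(B_i)\le D_i$. As the $D_i$ are normal in $H_{k+1}$, we conclude that $J(H_k)\le D_1\cdots D_m$.
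\end{proof}

\begin{thm}\label{thm:law}
If $\gamma_{n+1}(G)$ is abelian, then $L(G)$ satisfies $\Lambda_{2n+2}$. In particular $G$ is $\mathcal T_{2n+2}$-free.
\end{thm}

\begin{proof}
We keep the notation from above and apply Lemma \ref{lem:exchange} in two inductions.

\medskip
(1) Let $0\le j\le n+1$ and $k:=\ell-j$. If $Y\le H_k$, $Y\le W\le G$ and $g\in\Gamma_{j,k}(Y)$, then $(W\cap N)^g\le f_k(W)$.

\begin{subproof}
If $j=0$, then $g\in N$ centralises $W\cap N$. Let $j\ge1$. We write $g=yg_1\cdots g_m$ with $y\in Y$ and $g_i\in D_i$, and we let $W=W_0\le W_1\le\dots\le W_m=f_k(W)$ be as in Definition \ref{def:law}~(c). The element $y$ normalises $W\cap N$. The induction hypothesis for $Y\vee A_i\le W_{i-1}\vee A_i$ gives that
\[(W_{i-1}\cap N)^{g_i}\le f_{k+1}(W_{i-1}\vee A_i),\]
and the same holds with $B_i$ in place of $A_i$. Therefore $(W_{i-1}\cap N)^{g_i}\le W_i\cap N$ for all $i$, and $(W\cap N)^g\le W_m$.
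\end{subproof}

(2) Let $0\le j\le n+1$ and $k:=n+1-j$. If $Y\le H_k$, then $\Gamma_{j,k}(Y)\le f_k(Y)$.

\begin{subproof}
The case $j=n+1$ of (1), with $W=Y$, says that $(Y\cap N)^{H_{n+1}}\le f_{n+1}(Y)$. This is the present claim for $j=0$. If $j\ge1$, then induction and \eqref{eq:f} give that
\[D_i\le f_{k+1}(Y\vee A_i)\cap f_{k+1}(Y\vee B_i)\le f_k(Y).\]
Since also $Y\le f_k(Y)$, the claim follows from Lemma \ref{lem:exchange}.
\end{subproof}

For $j=n+1$ and $Y=1$, statement (2) yields $X_\varepsilon=H_0\le f_0(1)\le f_0(W)$ for all $W\le G$. This is $\Lambda_\ell$. The last assertion follows from Lemma \ref{lem:fails}.
\end{proof}

\section{Positions, labels and twists}

In this section and the next two, $L$ is a finite lattice with at least two elements, and $o$ is its least element. Groups act from the left. We prepare an abelian group that records the joins of $L$ and a vector space that records the meets.

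\begin{definition}
Let $A$ be an $\F_q$-space with basis $(\alpha_a)_{a\in L}$, and let $K$ be the additive group of all maps $L\to A$. We call its elements \textbf{positions}. For $a\in L$ we define $g_a\in K$ by $g_a(m):=0$ if $a\le m$ and $g_a(m):=\alpha_a$ otherwise. For $c\in L$ we set
\begin{align*}
K_c&:=\{k\in K\mid k(m)=0\text{ whenever }c\le m\},\\
\Omega_c&:=\{k\in K\mid k(m)=\alpha_o\text{ whenever }c\nleq m\},\\
\Sigma_c&:=\textstyle\bigcup_{a\in L}(g_a+K_c).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:pos}
Let $a,b,c\in L$.
\begin{enumerate}
\item We have $K_o=0$ and $K_a+K_b=K_{a\vee b}$. Each of the statements $g_a\in K_c$ and $K_a\le K_c$ is equivalent to $a\le c$.
\item $\Sigma_c$ is the disjoint union of $K_c$ and the cosets $g_d+K_c$ with $d\nleq c$.
\item $\Omega_c+K_c=K$. If $a\nleq c$, then $\Omega_a+K_c$ is disjoint from $\Sigma_c$.
\item Let $a$ and $b$ be incomparable and $w:=a\wedge b$. If $h\in K$ and $\Sigma_w-h\subseteq\Sigma_w$, then $h\in K_w$.
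\end{enumerate}
\end{lemma}

\begin{proof}
The group $K_c$ consists of all maps supported on $\{m\mid c\nleq m\}$. This gives (a) and the first part of (c). At the point $c$, the elements of $K_c$ take the value $0$. For $d\nleq c$, the elements of $g_d+K_c$ take the value $\alpha_d\ne\alpha_o$, and those of $\Omega_d+K_c$ take the value $\alpha_o$. This gives (b) and the rest of (c).

In (d), the set $\{0\}\cup\{\alpha_d\mid d\nleq w\}$ of values at $w$ is invariant under translation by $-h(w)$. If $h(w)\neq0$, then $-h(w)=\alpha_d$ for some $d$. We choose $d'\in\{a,b\}\setminus\{d\}$ and see that $\alpha_d+\alpha_{d'}$ lies in the set, which is false. So $h(w)=0$, and $-h\in\Sigma_w$ forces $h\in K_w$.
\end{proof}

\begin{definition}
For a field $\F$, the space $E$ of \textbf{labels} is the $\F$-space with basis $\{e_{w,j}\mid w,j\in L,\ j\nleq w\}$. For $c\in L$, the subspace $E_c$ consists of the vectors $\sum\xi_{w,j}e_{w,j}$ such that $\xi_{w,j}=0$ unless $j\le c$, and $\sum_j\xi_{w,j}=0$ for every $w$.

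If $\Theta$ is an $\F$-space and $(\theta_w)_{w\in L}$ is a family in $\Theta$, then the \textbf{twists} of this family are the vectors
\[x_c:=\sum_{w\ngeq c}e_{w,c}\otimes\theta_w\in E\otimes\Theta\qquad(c\in L).\]
\end{definition}

A linear form $\rho$ on $E$ induces a map $E\otimes\Theta\to\Theta$, which we also call $\rho$. Groups always act trivially on $E$, so $\rho$ commutes with any action on $\Theta$.

\begin{lemma}\label{lem:twist}
Let $a,b,c\in L$.
\begin{enumerate}
\item $E_o=0$, $x_o=0$ and $E_a\cap E_b=E_{a\wedge b}$.
\item If $a\le c$, then $x_a=x_c+y-y'$ with $y\in E_c\otimes\Theta$ and $y'\in\sum_{w\ge a}E\otimes\theta_w$.
\item If $a$ and $b$ are incomparable and $w:=a\wedge b$, then there is a linear form $\rho$ on $E$ such that $\rho(E_a)=\rho(E_b)=0$, $\rho(x_a)=\theta_w$ and $\rho(x_b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b) we take
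\[y:=\sum_{w\ngeq a}(e_{w,a}-e_{w,c})\otimes\theta_w,\qquad y':=\sum_{w\ge a,\ w\ngeq c}e_{w,c}\otimes\theta_w.\]
For (c) let $\rho$ be the sum of the coefficients of the $e_{w,j}$ with $j\le a$, where $w=a\wedge b$ is fixed. Then $\rho(E_a)=0$ and $\rho(x_a)=\theta_w$. If $j\le b$ and $j\nleq w$, then $j\nleq a$. Hence $\rho(E_b)=0$ and $\rho(x_b)=0$.
\end{proof}

\section{Extensions of groups of class two}

\begin{thm}\label{thm:class2}
For all $p$ and $q$ there is a finite group $G=P\rtimes K$ such that $L$ embeds into $L(G)$, where $P$ is a Heisenberg group over $\F_p$ and $K$ is an elementary abelian $q$-group.
\end{thm}

\begin{proof}
We use labels over $\F_p$. Let $V$ be the $\F_pK$-module with basis $(v_k)_{k\in K}$ and action $h\cdot v_k=v_{k+h}$, and let $V_c$ be spanned by the $v_k$ with $k\in\Sigma_c$. The group $K$ acts on $\End(V)$ by conjugation. We set
\[T:=E\otimes\End(V)=\operatorname{Hom}(V,E\otimes V),\qquad T_c:=E_c\otimes\End(V).\]
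Let $U$ be a trivial $\F_pK$-module of the same dimension as $T$, and set
\[B:=V\otimes U,\quad B_c:=V_c\otimes U,\quad I:=E\otimes V\otimes U,\quad I_c:=E_c\otimes V\otimes U.\]
Every $t\in T$ induces a linear map $B\to I$. Let $P$ be the Heisenberg group of this pairing. The pairing respects the action of $K$, so we can form $G:=P\rtimes K$. We identify $t\in T$ with $(0,0,t)\in P$.

For every $a\in L$ we choose a linear map $\lambda_a$ from $U$ onto the space
\[\{t\in T_a\mid t(v_k)=0\text{ for all }k\notin\Omega_a\}.\]
Note that $\lambda_o=0$. Let $M_c$ be the $K_c$-submodule of $B\oplus T$ generated by the vectors
\[(v_{g_a}\otimes u,\ \lambda_a(u))\qquad(a\in L,\ u\in U).\]
Thus $M_c$ is generated by $M_o$ as a $K_c$-module.

\medskip
(1) $M_c$ projects onto $B_c$, and $M_c\cap T=T_c$. If $(f,t)\in M_c$, then $t(V_c)\subseteq E_c\otimes V$.

\begin{subproof}
The elements of $M_c$ are the sums
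\[\sum_{a\in L}\ \sum_{h\in K_c}\bigl(v_{g_a+h}\otimes u_{a,h},\ h\cdot\lambda_a(u_{a,h})\bigr)\qquad(u_{a,h}\in U).\]
So $M_c$ projects onto $B_c$. If $a\le c$, then $h\cdot\lambda_a(u)\in T_c$. If $a\nleq c$, then $h\cdot\lambda_a(u)$ vanishes on $V_c$ by Lemma \ref{lem:pos}~(c). This proves the last statement.

If the first component of the sum is $0$, then Lemma \ref{lem:pos}~(b) shows that $u_{a,h}=0$ for all $a\nleq c$. Hence $M_c\cap T\le T_c$. Conversely, as $g_o=0$ and $g_c\in K_c$, the module $M_c$ contains
\[(v_{g_c}\otimes u,\lambda_c(u))-g_c\cdot(v_0\otimes u,0)=(0,\lambda_c(u)).\]
The $K_c$-translates of these vectors span $T_c$, because $\Omega_c+K_c=K$.
\end{subproof}

By (1), the set $P_c:=\{(z,f,t)\mid z\in I_c,\ (f,t)\in M_c\}$ is a $K_c$-invariant subgroup of $P$. Let $\theta_w\in\End(V)$ be the projection that kills $v_k$ for $k\in\Sigma_w$ and fixes all other $v_k$. It is fixed by $K_w$ and has kernel $V_w$. With the twists $x_c\in T$ of this family, we define $G_c:=x_c(P_cK_c)x_c^{-1}$. Multiplying out, we find that
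\begin{equation}\label{eq:Gc}
G_c=\{(z+x_cf,\ f,\ t+x_c-h\cdot x_c)\,h\mid z\in I_c,\ (f,t)\in M_c,\ h\in K_c\}.
\end{equation}

(2) $G_a\le G_c$ if and only if $a\le c$.

\begin{subproof}
The image of $G_c$ in $K$ is $K_c$, so Lemma \ref{lem:pos}~(a) gives one direction. Let $a\le c$ and write $x_a=x_c+y-y'$ as in Lemma \ref{lem:twist}~(b). Then $y\in T_c\le P_c$. The element $y'$ is fixed by $K_a$ and annihilates $B_a$, so it centralises $P_aK_a$. As $P_aK_a\le P_cK_c$, we obtain $G_a=x_cy(P_aK_a)y^{-1}x_c^{-1}\le G_c$.
\end{subproof}

(3) $G_a\vee G_b=G_{a\vee b}$.

\begin{subproof}
Let $c:=a\vee b$ and $J:=G_a\vee G_b\le G_c$. The image of $J$ in $K$ is $K_a+K_b=K_c$. Therefore the image of $J\cap P$ in the abelian group $P/I=B\oplus T$ is a $K_c$-submodule. It contains $M_o$, because $G_o\le J$, and so it contains $M_c$.

In particular, for all $t\in T_c$ and $u\in U$, the group $J$ has elements of the form $(z,0,t)$ and $(z',v_0\otimes u,0)$. Their commutator is $(t(v_0)\otimes u,0,0)$, and these commutators generate $I_c$. Hence $|J|\ge|I_c||M_c||K_c|=|G_c|$.
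\end{subproof}

(4) $G_a\cap G_b=G_{a\wedge b}$.

\begin{subproof}
By (2) we may suppose that $a$ and $b$ are incomparable. Let $w:=a\wedge b$, let $\rho$ be as in Lemma \ref{lem:twist}~(c), and let $g=(z,f,t)h\in G_a\cap G_b$. We describe $g$ by \eqref{eq:Gc} for $c=a$ and for $c=b$.

Applying $\rho$ to $z$ gives $\theta_wf$ in the first description and $0$ in the second. Thus $f\in B_w$. Next we apply $\rho$ to $t$ and restrict the result to $V_w\le V_a\cap V_b$. By (1), the first description gives the restriction of $\theta_w-h\cdot\theta_w$, and the second gives $0$. So $h\cdot\theta_w$ vanishes on $V_w$. This means that $\Sigma_w-h\subseteq\Sigma_w$, and Lemma \ref{lem:pos}~(d) yields $h\in K_w$.

The map $(z,f,t)h\mapsto fh$ is a homomorphism $G\to B\rtimes K$ that takes $G_w$ onto $B_wK_w$. After multiplying $g$ by an element of $G_w\le G_a\cap G_b$, we may therefore suppose that $f=0$ and $h=0$. Then $z\in I_a\cap I_b=I_w$ and $t\in T_a\cap T_b=T_w$, by (1) and Lemma \ref{lem:twist}~(a). Hence $g\in G_w$.
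\end{subproof}

By (2), (3) and (4), the map $c\mapsto G_c$ is an embedding.
\end{proof}

\begin{cor}
Let $S$ be the group of upper triangular matrices in $\operatorname{SL}_3(3)$, which has order $108$. Every finite lattice embeds into $L(S^n)$ for some $n$.
\end{cor}

\begin{proof}
We take $p=3$ and $q=2$ in Theorem \ref{thm:class2}. Then $G$ is a quotient of $\tilde P\rtimes K$, where $\tilde P$ is as in the proof of Lemma \ref{lem:heis}. We choose bases of $T$ and $B$ that consist of common eigenvectors for $K$. Consider one vector from each basis, with characters $\chi,\psi\colon K\to\{\pm1\}$, respectively. The corresponding homomorphism $\tilde P\to\UT_3(3)$ extends to $\tilde P\rtimes K\to S$ by
\[h\mapsto\operatorname{diag}\bigl(\psi(h),\ \chi(h)\psi(h),\ \chi(h)\bigr).\]
Since $K$ acts faithfully on $B$, the kernels of these extensions intersect trivially. So $G$ is a section of a direct power of $S$.
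\end{proof}

\section{Groups with three abelian factors}

Here we proceed in two stages. First we represent the joins of $L$ by subgroups of a metabelian group and the meets by unions of their orbits. Then we add a module.

\begin{prop}\label{prop:orbits}
For all $r$ and $q$ there are a finite group $H=T\rtimes K$, subgroups $H_c\le H$, a finite $H$-set $\Delta$ and points $\delta_c\in\Delta$, for $c\in L$, with the following properties. The groups $T$ and $K$ are an elementary abelian $r$-group and $q$-group, respectively, and for all $a,b,c\in L$ we have:
\begin{enumerate}
\item $H_a\vee H_b=H_{a\vee b}$, and $H_a\le H_c$ if and only if $a\le c$.
\item If $a\le c$, then $\delta_a\in H_c\delta_o$. The orbits $H_c\delta_d$ with $d\nleq c$ are distinct from each other and from $H_c\delta_o$.
\item The sets $\Delta_c:=\bigcup_{d\in L}H_c\delta_d$ satisfy $\Delta_a\cap\Delta_b=\Delta_{a\wedge b}$.
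\end{enumerate}
\end{prop}

\begin{proof}
We use labels over $\F_r$. Let $T=E\otimes\F_r^K$ be the group of all maps $K\to E$, on which $K$ acts by translation. The group $H:=T\rtimes K$ acts on $\Delta:=K\times E$ by
\[t(k,e):=(k,e+t(k)),\qquad h(k,e):=(k+h,e).\]
We set $\delta_a:=(g_a,0)$. Let $S_c\le T$ be the $K_c$-submodule generated by all maps that, for some $a\in L$, take values in $E_a$ and vanish outside $\Omega_a$. By Lemma \ref{lem:pos}~(c), it contains all maps $K\to E_c$, and each of its elements maps $\Sigma_c$ into $E_c$.

Let $\theta_w\in\F_r^K$ be the characteristic function of $K\setminus\Sigma_w$, which is fixed by $K_w$. With the twists $x_c\in T$ of this family, we define $H_c:=x_c(S_cK_c)x_c^{-1}$.

If $a\le c$, then in Lemma \ref{lem:twist}~(b) we have $y\in S_c$, while $y'$ centralises $S_aK_a$. Hence $H_a\le H_c$. The converse follows by projecting to $K$. If $c=a\vee b$, then $H_a\vee H_b$ projects onto $K_c$, and its intersection with $T$ is a $K_c$-submodule that contains $S_o$ and hence $S_c$. This proves (a).

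Every $\theta_w$ vanishes at $g_a$, so $x_c$ fixes $\delta_a$. It follows that
\[H_c\delta_a=\{(k,e)\mid k\in g_a+K_c,\ e\in x_c(k)+E_c\},\]
and Lemma \ref{lem:pos} gives (b).

For (c) we may suppose that $a$ and $b$ are incomparable. Let $w:=a\wedge b$ and let $\rho$ be as in Lemma \ref{lem:twist}~(c). By (a) we have $\Delta_w\subseteq\Delta_a\cap\Delta_b$. If $(k,e)\in\Delta_a\cap\Delta_b$, then $\theta_w(k)=\rho(e)=0$, and so $k\in\Sigma_w$. Now $(k,x_w(k))\in\Delta_w\subseteq\Delta_a\cap\Delta_b$. Therefore $e-x_w(k)\in E_a\cap E_b=E_w$, which means that $(k,e)\in\Delta_w$.
\end{proof}

\begin{thm}\label{thm:three}
For all $p$, $r$ and $q$ there is a finite group $G=N\rtimes(T\rtimes K)$ such that $L$ embeds into $L(G)$, where $N$, $T$ and $K$ are elementary abelian $p$-, $r$- and $q$-groups, respectively.
\end{thm}

\begin{proof}
We take $H$, $H_c$, $\Delta$ and $\delta_c$ from Proposition \ref{prop:orbits}, and we now use labels over $\F_p$. Let $Q:=E\otimes\F_pH$ and $Q_c:=E_c\otimes\F_pH$, where $H$ acts by left multiplication. A linear projection $E\to E_a$ induces a surjective $H$-homomorphism $\lambda_a\colon Q\to Q_a$. We set
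\[N:=(\F_p\Delta\otimes Q)\oplus Q,\qquad G:=N\rtimes H,\]
with the diagonal action on the tensor product, and we identify $Q$ with the second summand. Let $N_c$ be spanned by the vectors
\[(\delta\otimes u,\ \lambda_a(u))\qquad(a\in L,\ \delta\in H_c\delta_a,\ u\in Q).\]
Then $N_c$ is the $H_c$-submodule generated by $N_o$.

\medskip
(1) $N_c$ projects onto $\F_p\Delta_c\otimes Q$, and $N_c\cap Q=Q_c$.

\begin{subproof}
The first statement is clear. Every element of $N_c$ has the form
\[\sum_{a\in L}\ \sum_{\delta\in H_c\delta_a}(\delta\otimes u_{a,\delta},\ \lambda_a(u_{a,\delta})).\]
If its first component is $0$, then Proposition \ref{prop:orbits}~(b) forces $u_{a,\delta}=0$ for $a\nleq c$. So the second component lies in $Q_c$. Conversely, $\delta_c\in H_c\delta_o$ and $\lambda_o=0$. Hence $N_c$ contains both $(\delta_c\otimes u,\lambda_c(u))$ and $(\delta_c\otimes u,0)$ for all $u\in Q$, and thus it contains $Q_c$.
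\end{subproof}

Let $\theta_w\in\F_pH$ be the sum of the elements of $H_w$. Its stabiliser in $H$ is $H_w$. With the twists $x_c\in Q$ of this family, we define
\[G_c:=x_c(N_cH_c)x_c^{-1}=\{(v+x_c-h\cdot x_c)h\mid v\in N_c,\ h\in H_c\}.\]

(2) $G_a\le G_c$ if and only if $a\le c$, and $G_a\vee G_b=G_{a\vee b}$.

\begin{subproof}
If $a\le c$, then in Lemma \ref{lem:twist}~(b) we have $y\in Q_c\le N_c$, while $y'$ centralises $N_aH_a$. Hence $G_a\le G_c$. The converse follows by projecting to $H$. If $c=a\vee b$, then $G_a\vee G_b$ projects onto $H_c$, and its intersection with $N$ is an $H_c$-submodule that contains $N_o$ and hence $N_c$. So $G_a\vee G_b=G_c$.
\end{subproof}

(3) $G_a\cap G_b=G_{a\wedge b}$.

\begin{subproof}
We may suppose that $a$ and $b$ are incomparable. Let $w:=a\wedge b$, let $\rho$ be as in Lemma \ref{lem:twist}~(c), and let $g=(f,u)h\in G_a\cap G_b$. By (1) and Proposition \ref{prop:orbits}~(c) we have $f\in\F_p\Delta_w\otimes Q$. After multiplying $g$ on the left by an element of $N_w\le G_w$, we may suppose that $f=0$.

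Now (1) gives $u\in Q_c+x_c-h\cdot x_c$ for both $c=a$ and $c=b$. Therefore $\theta_w-h\cdot\theta_w=\rho(u)=0$, and so $h\in H_w$. The product of $g$ and $x_wh^{-1}x_w^{-1}\in G_w$ lies in $Q\cap G_a\cap G_b=Q_a\cap Q_b=Q_w\le G_w$. Hence $g\in G_w$.
\end{subproof}

Thus $c\mapsto G_c$ is an embedding.
\end{proof}

If $p$, $r$ and $q$ are distinct, then $N$, $T$ and $K$ are Sylow subgroups of $G$. So all Sylow subgroups of $G$ are elementary abelian in this case.

\section{The main result}

It remains to deal with insoluble varieties. For this we use diagonal subgroups, as Kurzweil \cite{Ku} did for powers of simple groups.

\begin{lemma}\label{lem:insol}
If the variety $\FV$ is not soluble, then every finite lattice $L$ embeds into $L(G)$ for some $G\in\FV$.
\end{lemma}

\begin{proof}
For every $d$ there are a group $G_d\in\FV$ and elements $g_x\in G_d$, indexed by the binary words of length at most $d$, such that $g_\varepsilon\neq1$ and $g_x=[g_{x0},g_{x1}]$ for $|x|<d$. In the cartesian product of the $G_d$ modulo their restricted direct product, we obtain such elements for all binary words at once. They generate a non-trivial perfect group $S\in\FV$.

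Let $X$ be a finite set. For a partition $\pi$ of $X$ let $D_\pi\le S^X$ consist of the maps that are constant on the blocks of $\pi$. The map $\pi\mapsto D_\pi$ is injective and order-reversing, and $D_\pi\cap D_\sigma=D_{\pi\vee\sigma}$. Commutators of elements supported on a block of $\pi$ and on a block of $\sigma$ generate all constant maps supported on the intersection of these blocks, because $S$ is perfect. Hence $D_\pi\vee D_\sigma=D_{\pi\wedge\sigma}$, and the dual of the partition lattice of $X$ embeds into $L(S^X)$.

By Theorem \ref{thm:class2}, the dual of $L$ embeds into $L(X)$ for some finite group $X$. Passing to left cosets embeds $L(X)$ into the partition lattice of $X$. So $L$ embeds into $L(S^X)$.
\end{proof}

\begin{mainthm}
For non-trivial varieties $\FU$ and $\FV$ of groups, the following are equivalent:
\begin{enumerate}
\item Some non-trivial law holds in the subgroup lattice of every group in $\FU\FV$.
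\item There is a finite lattice $L$ such that every group in $\FU\FV$ is $L$-free.
\item $\FU$ is abelian and $\FV$ is nilpotent.
\end{enumerate}
If $\FU$ and $\FV$ are soluble and (c) fails, then every finite lattice embeds into the subgroup lattice of a finite group in $\FU\FV$.
\end{mainthm}

\begin{proof}
Theorem \ref{thm:law} and Lemma \ref{lem:fails} show that (c) implies (a), and Lemma \ref{lem:finite} shows that (a) implies (b). If $\FU$ or $\FV$ is not soluble, then (b) fails by Lemma \ref{lem:insol}. So it suffices to prove the last statement. Let $\FU$ and $\FV$ be soluble, suppose that (c) fails, and let $L$ be a finite lattice.

If $\FV$ is not nilpotent, then we choose $r,q$ for $\FV$ by Lemma \ref{lem:nonnil}, and $p$ such that $C_p\in\FU$. In Theorem \ref{thm:three} we then have $N\in\FU$ and $TK\in\FV$.

If $\FU$ is not nilpotent, then we choose $p,r$ for $\FU$ by Lemma \ref{lem:nonnil}, and $q$ such that $C_q\in\FV$. In Theorem \ref{thm:three} we then have $NT\in\FU$ and $K\in\FV$.

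Otherwise $\FU$ is nilpotent and non-abelian. We choose $p$ by Lemma \ref{lem:heis}~(b), and $q$ such that $C_q\in\FV$. In Theorem \ref{thm:class2} we then have $P\in\FU$, by Lemma \ref{lem:heis}~(a), and $K\in\FV$.

In each case $L$ embeds into the subgroup lattice of a finite group in $\FU\FV$.
\end{proof}

\end{document}
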